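# Norms and genuine equivariant factorization homology for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish genuine equivariant factorization homology for all compact Lie groups, with no restriction on isotropy, and characterize it by four axioms. We deduce that the Blumberg–Hill–Mandell norm $N_H^G$ has the properties expected of a norm for every closed subgroup $H$. It is homotopy invariant and transitive, satisfies double coset and geometric fixed point formulas, and is left adjoint to restriction on commutative rings. This answers a question of Horev and proves conjectures of Blumberg, Hill and Mandell.

## 1. Introduction

### 1.1 Previous work

Horev [Ho] constructed genuine equivariant factorization homology for finite groups and characterized it axiomatically, following Ayala–Francis [AF]. He asked for an extension to compact Lie groups and named two obstacles. Handles must be attached along orbits of positive dimension, and there was no multiplicative norm $N_H^G$ when $\dim G/H>0$.

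The best previous results are these.

* Norms for subgroups of **finite index** are due to Greenlees–May [GM] and Hill–Hopkins–Ravenel [HHR]. For compact Lie groups, Blumberg–Mandell [BM] study their geometric fixed points, and Hilman–Juran–Stewart [HJS] construct them $\infty$-categorically.
* Norms to $S^1$ and $O(2)$ come from versions of topological Hochschild homology [ABGHLM, AGH]. For **commutative** rings one can use the left adjoint of restriction [BDS, HH].
* Miladinović extended Horev's theory to compact Lie groups using only orbits with **finite stabilizers**; see [Mi].
* Blumberg–Hill–Mandell [BHM] proposed a point-set definition of $N_H^G$ in general, treated the circle, and **conjectured** the general properties. Their homotopy invariance statement for $H=e$ rests on unpublished work. In October 2026, [HJS] announced an $\infty$-categorical treatment of these conjectures as future work.

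We use the bar construction of [BHM, §3], which for finite groups goes back to Zou [Zo]. The definition is theirs, as is the idea of studying it through fixed points of configuration spaces. The new results are Theorems A, B and C.

### 1.2 The construction

Groups are compact Lie, subgroups are closed, and spaces are compactly generated weak Hausdorff. A *$G$-spectrum* is an orthogonal spectrum with $G$-action. An *equivalence* is a genuine stable equivalence, taken with respect to a complete universe.

Fix a group $\Gamma$ and an orthogonal $\Gamma$-representation $V$. A *structured manifold* is a smooth second countable manifold $M$ without boundary, with a principal $\Gamma$-bundle $P$ and an isomorphism $\theta:P\times_\Gamma V\cong TM$. A *morphism* $(f,\tilde f,h):M\to M'$ consists of:

* a smooth open embedding $f$;
* a continuous map $\tilde f$ of principal bundles over $f$;
* a path $h_t:TM\to TM'$ of continuous fibrewise isomorphisms over $f$, from the map induced by $\tilde f$ to $df$.

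Paths compose pointwise in $t$. We give $f$ the weak $C^\infty$ topology and $\tilde f,h$ the compact-open topology. This defines a topological category $\mathcal M$, symmetric monoidal under disjoint union. Every morphism is an isomorphism onto its image.

A *$G$-manifold* is a structured manifold with a smooth action of $G$ on $(M,P)$ preserving $\theta$. A point $p\in P$ over $x$ gives a frame $\theta_p:V\to T_xM$ and a homomorphism $\alpha_p:G_x\to\Gamma$, defined by $gp=p\alpha_p(g)$. Horev's $V$-framed manifolds are the case $\Gamma=G$, $P=M\times G$. Taking $\Gamma=O(V)$ allows every smooth action in dimension $\dim V$.

Let $D\subset V$ be the open unit disk, with $P=D\times\Gamma$. The group $\Pi_q=\Sigma_q\wr\Gamma$ acts on $D_q=\coprod_qD$. Let $\mathcal D_V(q)$ be the space of $q$-tuples $(v_i,r_i)\in V\times(0,1]$ with $|v_i|+r_i\le1$ and $|v_i-v_j|\ge r_i+r_j$ for $i\ne j$. The little disk $(v,r)$ gives the morphism $x\mapsto v+rx$ with $h_t=r^t$.

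An *algebra* is a $\mathcal D_V$-algebra in $\Gamma$-spectra. Put $E_M(q)=\mathcal M(D_q,M)$ and
$$\mathbb DX=\bigvee_{q\ge0}\mathcal D_V(q)_+\wedge_{\Sigma_q}X^{\wedge q},\qquad \mathbb E_MX=\bigvee_{q\ge0}E_M(q)_+\wedge_{\Pi_q}X^{\wedge q},$$
$$\int_MA=\big|\,[n]\mapsto\mathbb E_M\mathbb D^nA\,\big|.$$
For a $G$-manifold $M$, this is a $G$-spectrum.

Given $H\le G$, take $\Gamma=H$ and $V=\mathfrak g/\mathfrak h$ with an invariant inner product. Then $G/H$ is structured by $P=G$, and the *norm* is
$$N_H^GA=\int_{G/H}A .$$

Section 2 defines *admissible* spectra. They include all cofibrant spectra, and every algebra has a functorial replacement $QA\to A$ whose underlying spectrum is admissible.

### 1.3 Results

**Theorem A (norms).** Let $H\le G$, and let $A$ be an admissible $\mathcal D_{\mathfrak g/\mathfrak h}$-algebra in $H$-spectra.

1. The functor $N_H^G$ preserves equivalences of admissible algebras, and preserves their smash products up to equivalence. If $G/H$ is finite, it is equivalent to the Hill–Hopkins–Ravenel norm.
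2. Let $H\le J\le G$, with inner products induced from an invariant one on $\mathfrak g$. Then $N_H^JA$ is equivalent to an admissible $\mathcal D_{\mathfrak g/\mathfrak j}$-algebra, and with this structure $N_J^GN_H^JA\simeq N_H^GA$.
3. If $K$ is normal in $G$, then as genuine $G/K$-spectra
$$\Phi^KN_H^GA\simeq\begin{cases}N_{HK/K}^{G/K}\,\Phi^{H\cap K}A&\text{if }HK/H\text{ is finite},\\ \mathbb S&\text{otherwise.}\end{cases}$$
4. If $H=e$ and $K\le G$ is arbitrary, then $\Phi^KN_e^GA\simeq\int_{K\backslash G}A$ for finite $K$, and $\Phi^KN_e^GA\simeq\mathbb S$ for infinite $K$. These are equivalences of genuine spectra for the Weyl group of $K$.
5. If $R$ is a cofibrant commutative $H$-ring spectrum, then $N_H^GQR\simeq N_H^GR\simeq G\otimes_HR$, where $G\otimes_H-$ is left adjoint to restriction of commutative rings.

For $H=e$, parts (3)–(5) prove the conjectures of [BHM, §2] on commutative rings, positive-dimensional subgroups, normal subgroups, and finite subgroups with trivial adjoint action. The last hypothesis is unnecessary, because left-invariant vector fields always descend to $K\backslash G$. So (4) replaces the iterated formula proposed there for other finite subgroups.

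For the axioms, a *collar gluing* is an invariant map $\varphi:M\to[-1,1]$ with an equivariant diffeomorphism $\varphi^{-1}(-1,1)\cong\varphi^{-1}(0)\times(-1,1)$ over $(-1,1)$. Let $\mathcal I$ be the poset of proper open subsets of $[-1,1]$ with finitely many components.

A *homology theory* is a continuous lax symmetric monoidal functor $\mathcal F$ from $\mathcal M$ to orthogonal spectra that satisfies the following for all groups $G$ and all $G$-manifolds.

* **(H1) Multiplicativity.** Let $X\to\mathcal F(M)$ and $X'\to\mathcal F(M')$ be equivalences from admissible $G$-spectra. Then $X\wedge X'\to\mathcal F(M\sqcup M')$ is an equivalence. So is $\alpha^*X^{\wedge q}\to\alpha^*\mathcal F(\coprod_qM)$, for every $q\ge0$ and every homomorphism $\alpha:K\to\Sigma_q\wr G$.
* **(H2) Excision.** For a collar gluing, $\operatorname{hocolim}_{I\in\mathcal I}\mathcal F(\varphi^{-1}I)\to\mathcal F(M)$ is an equivalence.
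* **(H3) Unions.** $\mathcal F$ takes increasing sequential unions of invariant open sets to homotopy colimits.
* **(H4) Localization.** If $M$ has no finite orbit, the unit $\mathbb S\to\mathcal F(M)$ is an equivalence on derived geometric $G$-fixed points.

Axiom (H2) is the usual $\otimes$-excision, with the relative tensor product written as a colimit over intervals as in [Ho, §5.2]. Axiom (H4) is the new ingredient. For finite $G$ it follows from (H1).

**Theorem B (classification).** For admissible $A$, the functor $\int_-A$ is a homology theory. The functors $A\mapsto\int_-QA$ and $\mathcal F\mapsto\mathcal F(D)$ induce inverse equivalences between the $\infty$-categories of algebras and of homology theories. Here we invert, respectively, the equivalences of algebras and the monoidal transformations that are equivalences on every $G$-manifold for every $G$.

In particular, the axioms determine the positive-dimensional norms.

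A *tube* is an invariant tubular neighbourhood $G\times_{G_x}W$ of an orbit, with $W$ the normal space. Let $\mathrm{Tub}_G(M)$ be the poset of finite disjoint unions of tubes in $M$, including $\emptyset$. Let $\mathrm{Disk}_G(M)$ be the subposet where the central orbits are finite. The frame $\theta_p$ embeds $\mathfrak g/\mathfrak g_x$ in $\alpha_p^*V$, so $\alpha_p^*A$ is a $\mathcal D_{\mathfrak g/\mathfrak g_x}$-algebra.

**Theorem C (local formulas).** Let $M$ be a $G$-manifold and $A$ an admissible algebra. For a union $U$ of tubes, choose $p_i\in P$ over one point $x_i$ of each central orbit.

1. $\displaystyle\int_MA\simeq\operatorname*{hocolim}_{U\in\mathrm{Tub}_G(M)}\int_UA$, and $\displaystyle\int_UA\simeq\bigwedge_iN_{G_{x_i}}^G\alpha_{p_i}^*A$.
2. $\displaystyle\Phi^G\!\int_MA\simeq\operatorname*{hocolim}_{U\in\mathrm{Disk}_G(M)}\Phi^G\!\int_UA$, and for these $U$, $\displaystyle\Phi^G\!\int_UA\simeq\bigwedge_i\Phi^{\alpha_{p_i}(G_{x_i})}A$.
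3. Let $K\trianglelefteq G$ and $\Lambda\trianglelefteq\Gamma$, and let $M^f$ be the set of points with finite $K$-orbit. If $M^f$ is empty, then $\Phi^K\int_MA\cong\mathbb S$. Otherwise, suppose these orbits all have the same size and $\alpha_p(K_x)=\Lambda$ at all their points. Then $K\backslash M^f$ is structured by $(\Gamma/\Lambda,V^\Lambda)$, and as genuine $G/K$-spectra
$$\Phi^K\int_MA\simeq\int_{K\backslash M^f}\Phi^\Lambda A .$$

Applied to the $K$-manifold $G/H$, part (1) is a **double coset formula**. It assembles $\operatorname{res}^G_KN_H^GA$ from the norms $N^K_{K\cap gHg^{-1}}$ of the conjugates of $A$. Applied to a tube in a $G$-representation $V$, it gives a norm map $N_H^G\operatorname{res}^G_HA\to A$ for each orbit $G/H\subset V$. For $S^1\subset\mathbb C$, this is the map Horev asked for.

We work throughout with orthogonal spectra. We do not treat general parametrized target categories or give a formal comparison with Horev's $\infty$-categorical model.

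## 2. Smash powers and geometric fixed points

Let $K\trianglelefteq G$. Let $W_1\subset W_2\subset\cdots$ exhaust the complement of the $K$-fixed vectors in a complete $G$-universe. Define $G/K$-spectra
$$\tilde\Phi^KX(U)=\operatorname{tel}_iX(U\oplus W_i)^K,\qquad \Phi^KX(U)=\operatorname{colim}_WX(U\oplus W)^K .$$
The colimit runs over $K$-representations with $W^K=0$ and equivariant isometric embeddings. An element of $G$ acts on $X$ and replaces $W$ by its conjugate. If $K$ is not normal, we first restrict to its normalizer.

The functor $\tilde\Phi^K$ is the derived geometric fixed point functor. It preserves equivalences and homotopy colimits. A map is an equivalence exactly when every $\tilde\Phi^K$ sends it to a nonequivariant stable equivalence [Sc, Prop. 3.3.10].

The functor $\Phi^K$ is the point-set version of [MM, V.4]. It preserves wedges, geometric realizations, pushouts along closed inclusions, and transfinite composites of closed inclusions. It is lax symmetric monoidal through $\mu(x,y)=x\wedge y$.

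### 2.1 Admissible spectra

Let $\xi$ be a Euclidean $G$-vector bundle of locally constant rank over a metrizable $G$-space $B$. Let $\mathcal L(\xi,U)$ be the space of pairs $(b,\phi)$ with $\phi:\xi_b\to U$ an isometric embedding. Define $B^{-\xi}(U)$ to be the Thom space of the bundle $U-\phi(\xi_b)$ over $\mathcal L(\xi,U)$. For metrizable $\Pi$-free $Z$ we have
$$B^{-\xi}\wedge B'^{-\xi'}=(B\times B')^{-\xi\times\xi'},\quad \Phi^KB^{-\xi}=(B^K)^{-\xi^K},\quad Z_+\wedge_\Pi B^{-\xi}=(Z\times_\Pi B)^{-Z\times_\Pi\xi}.\tag{1}$$
For the middle formula, a $K$-linear embedding into $U\oplus W$ is a pair of embeddings $\xi_b^K\to U$ and $(\xi_b^K)^\perp\to W$. The colimit identifies all choices of the second.

A *Thom cell* is a map $B_0^{-\xi}\to B^{-\xi}$ with $(B,B_0)$ an equivariant NDR pair. Lifting the NDR structure to the frame bundle shows that it is a Hurewicz cofibration. A *Thom complex* is built from $*$ by attaching a well-ordered sequence of Thom cells.

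A spectrum is **admissible** if it is a retract of a Thom complex. Successively attaching retracts of relative Thom complexes again gives an admissible spectrum. Admissible spectra are *well-based*: each level $X(U)$ is $G\times O(U)$-equivariantly nondegenerately based.

The *standard cells* are $G_+\wedge_H(S^{-W}\wedge\partial I^k_+)\to G_+\wedge_H(S^{-W}\wedge I^k_+)$, where $W$ is an $H$-representation and $I=[0,1]$. They are Thom cells.

**Lemma 2.1.** Admissibility is preserved by smash products, by restriction along any homomorphism, by $\Phi^K$, and by $Z_+\wedge_\Pi-$ for a metrizable $\Pi$-free $G\times\Pi$-space $Z$. If $X$ is an admissible $\Gamma$-spectrum, then $X^{\wedge q}$ is an admissible $\Pi_q$-spectrum.

*Proof.* The first assertions follow cell by cell from (1). For the last, order the multisets $\beta_1\ge\dots\ge\beta_q$ of cell indices lexicographically. Lowering an entry gives an earlier multiset. So $X^{\wedge q}$ is built by attaching one cell per multiset. Its base is the disjoint union of the rearrangements of $\prod B_{\beta_i}$, and its boundary is the subspace where some coordinate lies in the boundary. ∎

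Let $K'\le K$ have index $m$, with coset representatives $k_1,\dots,k_m$. A homomorphism $\alpha:K'\to\Gamma$ induces $\hat\alpha:K\to\Pi_m$, and $\hat\alpha^*X^{\wedge m}$ is the Hill–Hopkins–Ravenel norm of $\alpha^*X$. Every homomorphism $K\to\Pi_q$ is conjugate to a block sum of such $\hat\alpha_i$, one for each orbit in $\{1,\dots,q\}$. Call the $\alpha_i:K_i\to\Gamma$ its *components*.

Let $\sigma_mY$ be the spectrum $Y$ with the sphere coordinate in each structure map multiplied by $\sqrt m$. Letting the scale vary over $[1,\sqrt m]$ gives a natural zigzag of level equivalences between $\sigma_mY$ and $Y$.

For $\Lambda=\alpha(K')$, define the diagonal (compare [HHR, B.209] and [BM])
$$\delta:\Phi^\Lambda X\to\sigma_m\Phi^K\hat\alpha^*X^{\wedge m},\qquad x\mapsto x\wedge\dots\wedge x .$$
If $x\in X(U\oplus W)^\Lambda$, its image lies at level $\operatorname{Ind}_{K'}^K(U\oplus\alpha^*W)$. We identify the fixed subspace with $U$ through the isometry $u\mapsto(u,\dots,u)/\sqrt m$. This accounts for $\sigma_m$.

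**Lemma 2.2.** On admissible spectra, $\tilde\Phi^K\to\Phi^K$ is an equivalence, and $\mu$ and $\delta$ are isomorphisms.

*Proof.* For the first claim, cell induction reduces to $B^{-\xi}$. Evaluate at a $G/K$-representation and take fixed points of a subgroup $J\supset K$. The $i$th term of the telescope maps to the target by a map of Thom spaces. On bases this is a fibre bundle, whose fibre is the space of $J$-linear isometric embeddings $(\xi_b^K)^\perp\to W_i$. The connectivity of this fibre tends to infinity with $i$.

For $X=B^{-\xi}$, the maps $\mu$ and $\delta$ are homeomorphisms by (1); the map $\delta$ just rescales the Thom coordinate.

For a Thom complex $X$, consider the total characteristic map $Y=(\coprod B_\beta)^{-\xi}\to X$. It is levelwise a quotient map, and each non-base point of $X$ has exactly one preimage over the interiors of the cells. By the proof of Lemma 2.1, applying the source or target functor of $\delta$ to $Y\to X$ again gives a total characteristic map. The homeomorphism $\delta_Y$ matches the interiors. Hence $\delta_X$ is a bijective quotient map. The same argument applies to $\mu$, and both conclusions pass to retracts. ∎

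**Lemma 2.3.** Smash products preserve equivalences of admissible spectra. So does $X\mapsto\alpha^*X^{\wedge q}$ for every $\alpha:K\to\Pi_q$, and
$$\Phi^K\alpha^*X^{\wedge q}\simeq\bigwedge_i\Phi^{\alpha_i(K_i)}X,$$
where the $\alpha_i$ are the components of $\alpha$.

*Proof.* Take geometric fixed points at each subgroup. Lemma 2.2 then reduces all the claims to the nonequivariant statement about smash products. By cell induction it suffices to treat $B^{-\xi}\wedge-$.

Let $B'\to B$ be a CW approximation. Then $B'^{-\xi}$ is cofibrant, so smashing with it preserves equivalences [MMSS, Prop. 12.3]. Also $B'^{-\xi}\wedge Y\to B^{-\xi}\wedge Y$ is an equivalence for admissible $Y$, by (1) and induction over the cells of $Y$. ∎

### 2.2 Free quotients

We use the following theorem of Lashof and May [LM, Thm. 12]. Suppose $\tilde\Pi$ acts on a metrizable space $Z$ and a normal subgroup $\Pi$ acts freely. For $K\le\tilde\Pi/\Pi$,
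$$(Z/\Pi)^K=\coprod_JZ^J/C_\Pi(J).\tag{2}$$
Here $J$ runs over $\Pi$-conjugacy classes of subgroups mapping isomorphically onto $K$, and $C_\Pi(J)$ is the centralizer.

When $\tilde\Pi=G\times\Pi$, these subgroups are graphs of homomorphisms $\alpha:K\to\Pi$, and we write $Z^\alpha$ and $C(\alpha)$. Let $Y$ be a $G\times\Pi$-spectrum, and write $\alpha^*Y$ for its restriction to the graph. Restricting the bundles $Z\times_\Pi Y(U)$ to (2) gives
$$\Phi^K(Z_+\wedge_\Pi Y)\cong\bigvee_{[\alpha]}Z^\alpha_+\wedge_{C(\alpha)}\Phi^K\alpha^*Y,\tag{3}$$
and likewise for $\tilde\Phi^K$. If $Y$ is well-based, the orbits in the formula for $\tilde\Phi^K$ are homotopy orbits, since $Z^\alpha$ is a principal $C(\alpha)$-bundle. This proves:

**Lemma 2.4.** For well-based $Y$ and metrizable $\Pi$-free $Z$, each of the following induces an equivalence on $Z_+\wedge_\Pi Y$:

* (a) a map $Z\to Z'$ that is a weak equivalence on all fixed point spaces;
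* (b) a map $Y\to Y'$ such that $\alpha^*Y\to\alpha^*Y'$ is an equivalence whenever $Z^\alpha\neq\emptyset$.

### 2.3 Cell algebras

Write $\square$ for the pushout product.

**Lemma 2.5.** Let $\mathcal O$ be an operad in $\Gamma$-spaces. Let $A$ be obtained from the initial $\mathcal O$-algebra by freely attaching a well-ordered sequence of maps $i_\beta$. Then its underlying spectrum is built from $*$ by attaching the maps
$$\mathcal O(n)_+\wedge_F\big(i_{\beta_1}^{\square k_1}\square\cdots\square\, i_{\beta_r}^{\square k_r}\big),\qquad \beta_1<\dots<\beta_r,\quad n=\textstyle\sum k_j,\quad F=\prod\Sigma_{k_j}.$$
This filtration is natural for base change along maps of operads.

*Proof.* Let $\mathcal O_A(q)$ be the enveloping operad. Thus $\mathcal O_A(0)=A$, and $\mathcal O_A(q)=\Sigma^\infty_+\mathcal O(q)$ for initial $A$. If $A'$ is obtained from $A$ by attaching $i$, then $\mathcal O_A(q)\to\mathcal O_{A'}(q)$ is a sequential composite of pushouts of the maps $\mathcal O_A(q+k)\wedge_{\Sigma_k}i^{\square k}$. This is the standard filtration [Ha, §7]; it is natural and needs no cofibrancy hypothesis.

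Enveloping operads commute with filtered colimits. By transfinite induction, each $\mathcal O_A(q)$ is built $\Sigma_q$-equivariantly from the displayed maps with $\mathcal O(q+n)$ in place of $\mathcal O(n)$. Take $q=0$. ∎

The small object argument for the standard cells gives a functorial equivalence of algebras $QA\to A$. By Lemma 2.5 and (1), $QA$ is admissible.

## 3. Disks in manifolds

Call a $G$-manifold a *$G$-disk* if it is equivariantly isomorphic in $\mathcal M$ to $\alpha^*D_q$ for some $\alpha:G\to\Pi_q$.

**Lemma 3.1.** Let $M=G\times_HW$, where $W$ is an $H$-representation or a ball about its origin. Every invariant structure on $M$ is equivariantly isomorphic in $\mathcal M$, by smooth data, to one that is constant along $W$. In particular, a $G$-vector bundle over a finite $G$-set, with any invariant structure, is a $G$-disk.

*Proof.* An invariant complement of $\mathfrak h$ in $\mathfrak g$ identifies $TM|_W$ with $W\times T_0M$. Radial transport for an invariant connection identifies $P|_W$ with $W\times\Gamma$, where $H$ acts on $\Gamma$ through $\alpha_p$. The structure becomes a family of frames $\theta(w):V\to T_0M$.

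Take the identity maps of $M$ and $P$, with the path $h_t(w)=\theta((1-t)w)\theta(0)^{-1}$ extended $G$-equivariantly. This is an isomorphism from the constant structure $\theta(0)$ to the given one.

If $G/H$ is finite, first identify $W$ with $\alpha_p^*D$ so that $\theta(0)=1$. The constant structure is then $\hat\alpha_p^*D_m$. ∎

Let $\operatorname{Conf}_q(P)\subset P^q$ consist of the tuples with distinct images in $M$. Evaluating $\tilde f$ at the centres gives a $G\times\Pi_q$-map $c:E_M(q)\to\operatorname{Conf}_q(P)$. Both spaces are metrizable and $\Pi_q$-free. Let $E_M^{\rm sm}(q)$ be the variant of $E_M(q)$ in which $\tilde f$ is smooth and has the $C^\infty$ topology.

**Lemma 3.2.** The map $c$ is a weak equivalence on all fixed point spaces. The same holds for $E_M^{\rm sm}(q)$.

*Proof.* Use the metric defined by $\theta$ and an invariant connection on $P$. For $p$ over $x$, combine $\exp_x\circ\,\theta_p$ with radial transport of $p$ and the path of Lemma 3.1. This gives a morphism $\chi_p:B_\rho\to M$ from a small flat ball in $V$. It is continuous in $p$, and $\chi_{gp\gamma}=g\chi_p\gamma$. Write $\lambda$ for the little disk $(0,\lambda)$.

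We claim that any compact family $e$ in $E_M(q)$ deforms to $\chi_{c(e)}\circ\lambda$, for all small $\lambda$, by an equivariant formula that fixes $c(e)$.

Choose $\rho$ so that the balls about the $q$ centres are disjoint throughout the family. First shrink $e$ to $e\circ\lambda$. For small $\lambda$, each disk then factors through its $\chi_p$ as a triple $(f,\gamma,h):D\to B_\rho$. Here $\gamma:D\to\Gamma$, $f(0)=0$, $\gamma(0)=1$ and $\|df\|<\rho$.

Next use the deformation
$$\big(s^{-1}f(sx),\ \gamma(sx),\ h_t(sx)\big),\qquad s\text{ from }1\text{ to }0 .$$
It ends at $(\lambda a_1x,1,\lambda^ta_t)$, where $a$ is a path from $1$ in $GL(V)$ that does not depend on $\lambda$. Finally use $(\lambda a_sx,1,\lambda^ta_{st})$, with $s$ from $1$ to $0$. This stays in $B_\rho$ for small $\lambda$, and proves the claim.

Now take a map $b$ from a closed ball to a fixed point space of $\operatorname{Conf}_q(P)$, together with a fixed lift over the boundary. The lift is homotopic over $b$ to $\chi_b\circ\lambda$, which extends over the ball. Hence $c$ is a weak equivalence. ∎

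## 4. Invariance and descent

The bar construction makes sense for any sequence $E(q)$ of metrizable $\Pi_q$-free $G\times\Pi_q$-spaces with a compatible right action of little disks. Call such a sequence a *module*, and write $\operatorname{Bar}(E,A)=|\mathbb E\mathbb D^\bullet A|$.

**Proposition 4.1.** Let $A$ be an admissible algebra.

* (a) $\operatorname{Bar}(E,A)$ is admissible. It preserves equivalences in $A$. It takes maps of modules that are weak equivalences on all fixed point spaces to equivalences.
* (b) $\int_-A$ is strong symmetric monoidal.
* (c) $\int_DA$ is naturally equivalent to $A$ as an algebra. For every $\alpha:K\to\Pi_q$, the inclusion $s:\alpha^*A^{\wedge q}\to\int_{\alpha^*D_q}A$ at the identity morphism is an equivalence.

*Proof.* (a) We have $\mathbb E\mathbb D^nA=\bigvee_qZ_n(q)_+\wedge_{\Pi_q}A^{\wedge q}$. Here $Z_n(q)$ is the space of $n$-fold nested configurations of little disks in a point of $E$. It is metrizable and maps to $E(q)$, so it is $\Pi_q$-free.

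The space $\mathcal D_V(1)$ contracts linearly to the identity, which is an equivariant NDR in it. Hence the degenerate configurations form an equivariant NDR in $Z_n(q)$. So, for any algebra, the realization is a homotopy colimit. For admissible $A$, Lemma 2.1 and the skeletal filtration show that it is admissible. The invariance statements hold in each simplicial degree by Lemmas 2.3 and 2.4.

(b) Disks are connected, so $\mathbb E_{M\sqcup M'}X=\mathbb E_MX\wedge\mathbb E_{M'}X$ and $\mathbb E_\emptyset X=\mathbb S$. Realization commutes with smash products.

(c) There are algebra maps $A\leftarrow|\mathbb D^{\bullet+1}A|\to\int_DA$. The first is a homotopy equivalence of spectra, by the extra degeneracy. The second is induced by $\mathcal D_V(q)\times\Gamma^q\to E_D(q)$. Taking centres identifies both spaces with $\operatorname{Conf}_q(D\times\Gamma)$ up to equivariant weak equivalence, so (a) applies.

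Thus $s:A\to\int_DA$ is an equivalence. By (b), the general map $s$ is a smash power of this one, and Lemma 2.3 applies. ∎

For $K\le G$, a *$K$-cover* of $M$ is a poset-indexed diagram $(U_j)$ of $K$-invariant open subsets with the following property. For every $K$-invariant finite set $S\subset M$, including $\emptyset$, the poset $\{j:S\subset U_j\}$ is weakly contractible.

Both $\mathrm{Disk}_K(M)$ and $\mathrm{Tub}_G(M)$ are $K$-covers. Indeed, orbits have arbitrarily small tubular neighbourhoods, so the posets in question are cofiltered.

Say that a functor $X(-)$ *satisfies descent* on $M$ if
$$\operatorname{hocolim}_j\tilde\Phi^KX(U_j)\to\tilde\Phi^KX(M)$$
is a nonequivariant equivalence for all $K\le G$ and all $K$-covers. Such functors are closed under homotopy colimits and extensions.

**Proposition 4.2.**

* (a) Let $\Pi\le\Pi_n$. Let $Z$ be a metrizable $\Pi$-free $G\times\Pi$-space with an equivariant map to $M^n$, and let $Y$ be a well-based $\Pi$-spectrum. Then $U\mapsto(Z|_{U^n})_+\wedge_\Pi Y$ satisfies descent.
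* (b) For admissible $A$ and $A'$, the functors $\int_-A$ and $\int_-A\wedge\int_-A'$ satisfy descent.
* (c) A natural map between functors satisfying descent is an equivalence on $M$ if, for every $K\le G$, it is a $K$-equivalence on all $K$-disks in $M$.

*Proof.* (a) We use the Seifert–van Kampen theorem [Lu, Thm. A.3.1]: a space is the homotopy colimit of a diagram of open subsets if, for each point, the subdiagram of sets containing it is weakly contractible. A point of $Z^\alpha$ determines a $K$-invariant finite subset of $M$. So $\operatorname{hocolim}_j(Z|_{U_j^n})^\alpha\simeq Z^\alpha$. Now apply (3).

(b) Work in each simplicial degree. By Lemmas 3.2 and 2.4(a), replace $E_U(q)$ by $\operatorname{Conf}_q(P|_U)$. Apply (a) to $\operatorname{Conf}_q(P)$, or to $\operatorname{Conf}_q(P)\times\operatorname{Conf}_{q'}(P)$.

(c) Compute $\tilde\Phi^K$ using the cover $\mathrm{Disk}_K(M)$. ∎

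**Proof of A(1) and C(2).** Homotopy invariance is Proposition 4.1(a). If $G/H$ is finite, it is a $G$-disk, and Proposition 4.1(c) identifies the norm.

The diagonals of the spaces $Z_n(q)$ give a map $\int_M(A\wedge A')\to\int_MA\wedge\int_MA'$. It is an equivalence on disks by Proposition 4.1(c), and hence in general by Proposition 4.2.

Finally, C(2) follows from descent, Proposition 4.1(c) and Lemma 2.3. ∎

## 5. The classification

For admissible $A$, the functor $\int_-A$ satisfies (H1) by Proposition 4.1 and Lemma 2.3. The diagrams in (H2) and (H3) are $K$-covers for all $K$, so these axioms follow from descent. If $M$ has no finite orbit, the single set $\emptyset$ is a $G$-cover. This gives (H4).

**Proposition 5.1.** Let $\eta:\mathcal F\to\mathcal F'$ be a monoidal transformation of homology theories that is a $\Gamma$-equivalence on $D$. Then $\eta$ is an equivalence on every $G$-manifold.

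*Proof.* We adapt the handle induction of [AF] and [Ho, §6]. Since $G$ is arbitrary, it suffices to show that $\tilde\Phi^G\eta_M$ is always an equivalence. Fix $G$. Call a manifold with smooth $G$-action *good* if this holds for every invariant structure on it. We have four facts.

1. Vector bundles over finite $G$-sets are good, by Lemma 3.1 and (H1).
2. Manifolds without finite orbits are good, by (H4). With (1), this shows that every vector bundle over an orbit is good.
3. Finite disjoint unions and increasing unions of good manifolds are good, by (H1) and (H3).
4. For a collar gluing, $M$ is good if $\varphi^{-1}[-1,0)$, $\varphi^{-1}(0,1]$ and $\varphi^{-1}(-1,1)$ are good. Indeed, each $\varphi^{-1}I$ is equivariantly diffeomorphic to a finite disjoint union of these, and (H2) applies.

We prove by induction on $k$ that the total space of every $G$-vector bundle $\nu$ of rank $\dim V-k$ over a $k$-manifold $Y$ is good. The case $k=\dim V$ is the proposition. The case $k=0$ follows from (1) and (3).

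By equivariant Morse theory [Wa, §4], $Y$ is an increasing union of interiors of compact invariant submanifolds. Each is built from $\emptyset$ by attaching finitely many handle bundles $G\times_H(\bar D(W)\times\bar D(W'))$ along $G\times_H(S(W)\times\bar D(W'))$. By (3), it suffices to induct on the number of handles.

On interiors, attaching a handle is a collar gluing along $G\times_H(S(W)\times W')$. Its two sides are the previous interior and $G\times_H(W\times W')$. Pull this gluing back to the total space of $\nu$.

The first side is good by induction on handles. The second is a vector bundle over $G/H$, so it is good by (2). The collar is empty or a vector bundle over $G\times_HS(W)$, which has dimension less than $k$. Now apply (4). ∎

**Proof of Theorem B.** Little disks make $\mathcal F(D)$ an algebra. The formula
$$(e;a_1,\dots,a_q)\mapsto\mathcal F(e)(a_1\wedge\dots\wedge a_q)$$
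defines a natural monoidal transformation
$$\epsilon:\int_-\mathcal F(D)\to\mathcal F.\tag{4}$$
The composite $\int_-Q\mathcal F(D)\to\mathcal F$ is an equivalence on $D$ by Proposition 4.1(c). By Proposition 5.1 it is an equivalence everywhere.

Conversely, Proposition 4.1(c) gives a natural zigzag of algebra equivalences between $\int_DQA$ and $A$. Both functors preserve equivalences, so they induce inverse equivalences of localizations. ∎

## 6. Transitivity and tubes

Let $M$ be a $G$-manifold with a smooth $G$-map $\pi:M\to G/H$, and let $M_0$ be the fibre over the identity coset. Identify $L=\mathfrak g/\mathfrak h$ with an invariant complement of $\mathfrak h$. Then $TM|_{M_0}=L\oplus TM_0$, so $P|_{M_0}$ makes $D(L)\times M_0$ an $H$-manifold.

Little $L$-disks act on $D(L)\times M_0$ by $(x,y)\mapsto(v+rx,y)$, with path $r^t\oplus1$. For admissible $A$, this makes
$$A'=\int_{D(L)\times M_0}A$$
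an admissible $\mathcal D_L$-algebra in $H$-spectra.

**Theorem 6.1.** There is a natural equivalence $N_H^GA'\simeq\int_MA$.

*Proof.* Let $e=(f,\tilde f,h)\in E^{\rm sm}_{G/H}(1)$, and view $\tilde f$ as a smooth lift $D(L)\to G$ of $f$. We define a morphism $\hat e:D(L)\times M_0\to M$. Its embedding is $(x,y)\mapsto\tilde f(x)y$, and its bundle map is $(x,p)\mapsto\tilde f(x)p$.

To define its path, translate tangent vectors by $\tilde f(x)^{-1}$. Then $h_t$ is a path in $GL(L)$ starting at $1$. The bundle map induces the identity of $L\oplus T_yM_0$. The derivative of the embedding is $\left(\begin{smallmatrix}h_1&0\\ b&1\end{smallmatrix}\right)$ for some $b:L\to T_yM_0$. Join them by
$$\hat h_t=\begin{pmatrix}h_t&0\\ t\,b\,h_1^{-1}h_t&1\end{pmatrix}.$$

Precomposing $e$ with a little disk of radius $r$ multiplies $h_t$ by $r^t$ and leaves $bh_1^{-1}$ unchanged. Hence $e\mapsto\hat e$ commutes strictly with little disks. It also commutes with $G$ and $H$, and $\hat e$ has image $\pi^{-1}(\operatorname{im}f)$. As in (4), we obtain maps
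$$\operatorname{Bar}(E_U^{\rm sm},A')\to\int_{\pi^{-1}U}A,$$
natural in open sets $U\subset G/H$.

The source is naturally equivalent to $\int_UA'$ by Lemma 3.2, so it satisfies descent. The target satisfies descent in $U$, because $\pi^{-1}$ takes $K$-covers to $K$-covers.

Let $U$ be a $K$-disk, and choose a smooth isomorphism $e$ from a standard $K$-disk onto $U$. Precompose our map with the equivalence $s$ of Proposition 4.1(c). The result is the map induced by the isomorphism $\hat e$. So our map is an equivalence on $K$-disks, and Proposition 4.2(c) finishes the proof. ∎

**Proof of C(1).** The colimit formula is descent for $\mathrm{Tub}_G(M)$. By Proposition 4.1(b), it remains to treat one tube $G\times_HW$.

By Lemma 3.1 we may assume its structure is constant along $W$. Then $\alpha_p^*V=L\oplus W$ orthogonally, and $D(L)\times W$ is a flat open subset of $V$. Theorem 6.1 identifies the value on the tube with $N_H^G\int_{D(L)\times W}A$.

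For $u\in[0,1]$, let the little disk $(v,r)$ act on $D(L)\times W$ by $(x,w)\mapsto(v+rx,r^uw)$, with path $r^t\oplus r^{ut}$. This gives algebra structures $A_u$ on a single spectrum, and $A_0$ is the one above.

Only the last face map of the bar construction for $N_H^GA_u$ depends on $u$, and it does so continuously. These bar constructions therefore form one simplicial spectrum $[0,1]_+\wedge\mathbb E_{G/H}\mathbb D^\bullet A_0$, which contains each of them as a degreewise deformation retract. Thus $N_H^GA_0\simeq N_H^GA_1$.

For $u=1$, the inclusion $D\subset D(L)\times W$ commutes with little $L$-disks. By radial shrinking, it induces equivariant homotopy equivalences of configuration spaces. So $A_1\simeq\alpha_p^*\int_DA\simeq\alpha_p^*A$ as $\mathcal D_L$-algebras. ∎

**Proof of A(2).** Apply Theorem 6.1 to $G/H\to G/J$. The $J$-manifold $D(\mathfrak g/\mathfrak j)\times J/H\cong J\times_HD(\mathfrak g/\mathfrak j)$ is a tube. By C(1), its factorization homology is $N_H^JA$. ∎

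## 7. Geometric fixed points of a normal subgroup

**Proof of C(3).** If $M^f$ is empty, then (3) gives $\Phi^K\mathbb E_MX=\mathbb S$ for every $X$, and the claim follows. Otherwise let $m$ be the common orbit size. Put $\Gamma'=\Gamma/\Lambda$, $V'=V^\Lambda$ and $\Pi'_q=\Sigma_q\wr\Gamma'$.

*Step 1: the quotient manifold.* The set $M^f$ is the fixed set of the identity component $K^0$. Around $x\in M^f$, choose a ball $\chi_p(B_\rho)$ whose $m$ translates are disjoint. Since $\alpha_p(K^0)=\Lambda^0$, this ball meets $M^f$ in $\chi_p(B_\rho^{\Lambda^0})$.

The stabilizer of each such point lies in $K_x$ and has index $m$ in $K$, so it equals $K_x$. Therefore $V^{\Lambda^0}=V'$, and stabilizers are locally constant on $M^f$. These charts show that $M'=K\backslash M^f$ is a $G/K$-manifold, structured by $(\Gamma',V')$ with bundle $P'=K\backslash(P|_{M^f})$.

*Step 2: the monad.* A finite $\Lambda$-orbit in $V$ lies in $V^{\Lambda^0}=V'$, so it is a fixed point. Hence $\mathcal D_V(q)^\alpha$ is empty for nontrivial $\alpha:\Lambda\to\Sigma_q$, and $\mathcal D_V(q)^\Lambda=\mathcal D_{V'}(q)$.

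Let $\mathbb D'$ be the monad of $\mathcal D_{V'}$. By (3) and Lemma 2.2, $\mu$ induces an isomorphism
$$\mathbb D'\Phi^\Lambda X\cong\Phi^\Lambda\mathbb DX$$
for admissible $X$. It respects the monad structures because $\mu$ is lax symmetric monoidal. In particular, $\Phi^\Lambda A$ is an admissible $\mathcal D_{V'}$-algebra.

*Step 3: a module of invariant configurations.* Call $e\in E_M(1)$ *symmetric* if its centre $p$ lies over some $x\in M^f$ and $ke=e\alpha_p(k)$ for all $k\in K_x$. Let $\tilde T(q)$ be the space of $q$-tuples of symmetric morphisms whose $mq$ translated images are disjoint. Put $T(q)=K^q\backslash\tilde T(q)$.

The group $\Lambda^q$ acts trivially on $T(q)$, and $\Pi'_q$ acts freely. Precomposition with little $V'$-disks preserves symmetry and stabilizers. So $T$ is a module for $(\Gamma',V')$ with an action of $G/K$. Write $\mathbb T$ for its functor.

Restricting a symmetric morphism to $D^\Lambda$, and its path to the fixed subbundles, gives a map of modules $T\to E_{M'}$ over $\operatorname{Conf}_\bullet(P')$.

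The deformation in Lemma 3.2 treats each disk separately and equivariantly. It therefore preserves $\tilde T(q)$ and descends to $T(q)$. It applies to compact families in $T(q)$, since their preimages in $\tilde T(q)$ are compact. Thus $T(q)\to\operatorname{Conf}_q(P')$ is a weak equivalence on all fixed point spaces. Proposition 4.1(a) gives
$$\operatorname{Bar}(T,\Phi^\Lambda A)\simeq\int_{M'}\Phi^\Lambda A.\tag{5}$$

*Step 4: the diagonal.* For $(e_i)\in\tilde T(q)$, choose coset representatives $k_{ij}$ for the stabilizer of the $i$th centre. Define
$$\Delta:\mathbb T\Phi^\Lambda X\to\sigma_m\Phi^K\mathbb E_MX,\qquad\Big[(e_i);\bigwedge_iy_i\Big]\mapsto\Big[(k_{ij}e_i);\bigwedge_{i,j}y_i\Big].$$
Changing representatives changes $k_{ij}e_i$ by an element of $\Lambda$, which fixes $y_i$. So the formula is independent of these choices. We claim that $\Delta$ is an isomorphism for admissible $X$.

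Apply (3) to the target. If $E_M(r)^\alpha$ is nonempty, then $r=mq$, and the components of $\alpha$ are surjections $\alpha_i:K_i\to\Lambda$ from subgroups of index $m$. Take $\alpha$ in block form. The points of $E_M(r)^\alpha$ are then exactly the tuples $(k_{ij}e_i)$ for which $(e_i)\in\tilde T(q)$ has isotropy homomorphisms $\alpha_i$.

This gives a map of principal bundles $E_M(r)^\alpha\to T(q)$, along the homomorphism $C(\alpha)\to\Pi'_q$ obtained by passing to $K$-orbits. On bases, these maps form a homeomorphism
$$\coprod_{[\alpha]}E_M(r)^\alpha/C(\alpha)\cong T(q)/\Pi'_q .$$
Indeed, both sides are $(E_M(r)/\Pi_r)^K$, by (2) and the local constancy of stabilizers.

Under this identification, $\Delta$ is induced on each summand by
$$(\Phi^\Lambda X)^{\wedge q}\to\sigma_m\Phi^K\alpha^*X^{\wedge mq},$$
the composite of $q$ diagonals $\delta$ with $\mu$. This is an isomorphism by Lemma 2.2, which proves the claim.

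The map $\Delta$ is $G$-equivariant, since $gk_{ij}e_i=(gk_{ij}g^{-1})ge_i$. It also respects the right actions of $\mathbb D'$ and $\mathbb D$. To see this, take a generating element with little disks $d_{il}$ and labels $y_{il}$. Both composites send it to $[(k_{ij}e_id_{il});\bigwedge_{i,j,l}y_{il}]$.

*Step 5: conclusion.* Steps 2 and 4 give an isomorphism of simplicial $G/K$-spectra
$$\mathbb T\mathbb D'^\bullet\Phi^\Lambda A\cong\sigma_m\Phi^K\mathbb E_M\mathbb D^\bullet A .$$
Realize and apply (5). The fixed points on the right are derived, by Proposition 4.1(a) and Lemma 2.2. ∎

**Proof of A(3) and A(4).** For (3), take $M=G/H$ and $\Lambda=H\cap K$. Every $K$-orbit has the cardinality of $HK/H$. If this is finite, then $M'=G/HK$ and $P'=G/K$, which is the structured manifold defining $N^{G/K}_{HK/K}$. Otherwise $M^f$ is empty.

For (4), let the normalizer of $K$ act on $M=G$, and take $\Lambda=e$. ∎

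## 8. Commutative rings

A commutative $\Gamma$-ring is *cofibrant* if it is a retract of a commutative cell algebra built from standard cells with $W\ne0$. This includes the cofibrant objects of the positive model structure [MM, III.8]. We cannot assume that such a ring is admissible, so it needs a separate argument.

Let $P\otimes_\Gamma R$ be the commutative ring corepresenting continuous families of ring maps $(\phi_p)_{p\in P}$ out of $R$ with $\phi_{p\gamma}=\phi_p\gamma$. For $P=G$ and $\Gamma=H$, this is the left adjoint of restriction. So A(5) is a special case of the following theorem.

**Theorem 8.1.** Let $M$ be a $G$-manifold such that $G$ acts freely on $P$. For a cofibrant commutative $\Gamma$-ring $R$, there are natural equivalences
$$\int_MQR\simeq\int_MR\simeq P\otimes_\Gamma R .$$

A *level equivalence* will mean a weak equivalence on $X(W)^H$ for all subgroups $H$ and all $H$-representations $W$.

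**Lemma 8.2.** Let $F$ be a finite normal subgroup of $\Pi$. Let $\xi$ be a $\Pi$-vector bundle over a metrizable space $B$, and suppose $F$ acts freely on its frames. Let $Z$ be a metrizable $\Pi$-space with $Z^J$ weakly contractible whenever $J\cap F=e$. Then
$$(Z_+\wedge B^{-\xi})/F\to B^{-\xi}/F$$
is a level equivalence of $\Pi/F$-spectra.

*Proof.* The group $F$ acts freely on $\mathcal L(\xi,W)$. At level $W$, the map is therefore a map of Thom spaces over $(Z\times\mathcal L(\xi,W))/F\to\mathcal L(\xi,W)/F$. By (2), this is a weak equivalence on fixed points. ∎

Let $\mathcal C$ be the little disks operad of a complete $\Gamma$-universe containing $V$, with the norm topology. If $J\le\Gamma\times\Sigma_n$ meets $\Sigma_n$ trivially, then $\mathcal C(n)^J$ is weakly contractible. Indeed, it is equivalent to the complement of finitely many closed subspaces of infinite codimension in a normed space.

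**Lemma 8.3.** For cofibrant $R$, there is an equivalence $A\to R$ from an admissible $\mathcal C$-algebra such that $\alpha^*A^{\wedge q}\to\alpha^*R^{\wedge q}$ is an equivalence whenever all components of $\alpha:K\to\Pi_q$ are injective.

*Proof.* The small object argument gives a cell $\mathcal C$-algebra $A$, built from standard cells with $W\ne0$, and a map $A\to R$ that is a level equivalence at all $W\neq0$. The algebra $A$ is admissible by Lemma 2.5. The map factors through the commutative cell algebra $R'$ with the same cells.

Lemma 2.5 filters $A\to R'$ by maps of the form in Lemma 8.2, with $Z=\mathcal C(n)$. The group $F$ acts freely on frames because it permutes nonzero summands. So $A\to R'$ is a level equivalence.

Hence $R'\to R$ is a level equivalence at all $W\ne0$. Induction over cells shows that $\operatorname{Map}(R'',R')\to\operatorname{Map}(R'',R)$ is a weak equivalence for every cofibrant commutative $R''$. Taking $R''=R$ and $R''=R'$ shows that $R'\to R$ is a homotopy equivalence. We may therefore replace $R$ by $R'$.

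Filter $A^{\wedge q}\to R'^{\wedge q}$ by multisets of cells, as in Lemma 2.1. Each stage is a wedge of maps induced from the stabilizers $K'\le K$ of $q$-tuples of cells. These maps again have the form in Lemma 8.2, now with
$$F=\prod_{l=1}^qF_l,\qquad\Pi=K'\ltimes F,\qquad Z=\prod_{l=1}^q\mathcal C(n_l).$$

Suppose $J\cap F=e$. Then $Z^J$ is the product of the spaces $\mathcal C(n_l)^{J_l}$ over orbit representatives $l$, where $J_l$ is the stabilizer of $l$. The homomorphism $J_l\to\Gamma$ is injective by the hypothesis on $\alpha$. So the image of $J_l$ in $\Gamma\times F_l$ meets $F_l$ trivially, and $Z^J$ is weakly contractible. Lemma 8.2 applies. ∎

**Proof of Theorem 8.1.** Take $A\to R$ as in Lemma 8.3. Since $G$ acts freely on $P$, the space $Z_n(q)^\alpha$ from Proposition 4.1 is empty unless all components of $\alpha$ are injective. The spectra $R^{\wedge q}$ are well-based by Lemma 2.5. So Lemma 2.4(b) shows that $\int_UA\to\int_UR$ is a $K$-equivalence for every $K$-invariant open set $U\subset M$. Comparing $A\leftarrow QA\to QR$ gives the first equivalence.

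The functor $\mathcal F(M)=P\otimes_\Gamma R$ on $\mathcal M$ is continuous and strong symmetric monoidal. The fold map $\mathcal F(D)=D\otimes R\to R$ is an algebra map and a $\Gamma$-homotopy equivalence of spectra. Using (4), we get
$$\int_MR\xleftarrow{\ \simeq\ }\int_M\mathcal F(D)\xrightarrow{\ \epsilon\ }\mathcal F(M).$$

By comparison with $A$, the middle functor satisfies descent, and its map $s$ is an equivalence on each $K$-disk in $M$. On such a disk, $\epsilon\circ s$ is an isomorphism. By Proposition 4.2(c), it remains to show that $\mathcal F$ satisfies descent.

We may assume $R$ is a cell algebra, with cells $i_\beta$. Then $\mathcal F(U)$ is a commutative cell algebra with cells $(P|_U)_+\wedge_\Gamma i_\beta$. By Lemma 2.5, it suffices to treat the functors
$$U\mapsto(P|_U)^n_+\wedge_{F\ltimes\Gamma^n}B^{-\xi},$$
where $F\le\Sigma_n$ permutes the $n$ nonzero summands of $\xi$.

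Let $\mathcal C_G$ be the little disks operad of a complete $G$-universe. By Lemma 8.2, we may replace $(P|_U)^n$ by $\mathcal C_G(n)\times(P|_U)^n$. This space is $F\ltimes\Gamma^n$-free, so Proposition 4.2(a) applies. ∎

This completes the proofs of Theorems A, B and C.
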